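\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Alt}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
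\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title{The Bloch--Kato conjecture and decomposing fields in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field containing a primitive $p$-th root of unity, and let $F^{(n)}$ be the tower of fields cut out by the lower $p$-central series of its absolute Galois group. Chebolu, Min\'a\v{c}, Okay, Schultz and Ure showed that a degree two class of $\Gal(F^{(n)}/F)$ becomes a sum of products of degree one classes in an extension of degree at most $p$, which lies in $F^{(n+1)}$. We treat classes of every degree $m$. Over an arbitrary $F$, such a class decomposes after $\lceil m/2\rceil$ successive Kummer extensions. When the Galois cohomology of $F$ is Koszul, it decomposes over $F^{((m-1)(n-2)+3)}$. For local fields, and for global fields without real places, the single field $F^{(2n-1)}$ decomposes the whole cohomology ring. For $n\geq3$, an explicit class of degree three shows that the index $2n-1$ cannot be lowered over any global field.
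\end{abstract}

\maketitle

\section{Introduction}

This paper extends to all degrees the refinement of the Bloch--Kato conjecture that was obtained in degree two in \cite{CMOSU}. We first describe the problem.

Fix a prime $p$. Throughout, $F$ is a field containing a primitive $p$-th root of unity, $G_F$ is its absolute Galois group, and (co)homology has coefficients in $\fp$ unless others are shown. The Bloch--Kato conjecture, proved by Rost and Voevodsky \cite{Voe}, implies that $H^*(G_F)$ is a \emph{quadratic} algebra: its generators have degree one and its relations have degree two. A cohomology class of a Galois extension $K/F$ therefore becomes a sum of products of degree one classes somewhere between $K$ and the separable closure. The conjecture does not say where.

\begin{defn}[\cite{CMOSU}]
Let $K\subseteq L$ be Galois extensions of $F$. A class $\gamma\in H^m(\Gal(K/F))$ \emph{fully decomposes over $L$} if its inflation to $\Gal(L/F)$ is a sum of cup products of degree one classes. In that case $L$ is a \emph{decomposing field} of $\gamma$.
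\end{defn}

For a profinite group $G$, put $G^{(1)}=G$, $G^{(n+1)}=(G^{(n)})^p[G,G^{(n)}]$ and $G^{[n]}=G/G^{(n)}$. The fixed fields $F^{(n)}$ of the groups $G_F^{(n)}$ form the \emph{filtration tower} of $F$. By \cite[Theorem 1.4]{CMOSU}, for $n\geq3$ every class in $H^2(G_F^{[n]})$ has a decomposing field of degree at most $p$ over $F^{(n)}$. This sharpens the result of Chebolu, Efrat and Min\'a\v{c} \cite{CEM} that all these classes fully decompose over $F^{(n+1)}$. The arguments use embedding problems and the five-term sequence, and they are confined to degree two.

Our first result gives a decomposing field in every degree, with no further hypothesis on $F$. For a Galois extension $K/F$, finite or not, define the \emph{Kummer tower}
\[
K_0=K,\qquad K_{i+1}=K_i\bigl(\sqrt[p]{a}: a\in K_i\bigr).
\]
Each $K_i$ is Galois over $F$.

\begin{thm}\label{thm:kummer}
Let $K/F$ be a Galois extension, let $m\geq2$, and put $r=\lceil m/2\rceil$.
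\begin{enumerate}
\item If a class in $H^m(\Gal(K/F))$ inflates to zero in $G_F$, then it inflates to zero in $\Gal(K_r/F)$.
\item If $K\supseteq F^{(2)}$, for instance if $K=F^{(n)}$ with $n\geq2$, then every class in $H^m(\Gal(K/F))$ fully decomposes over $K_r$.
\end{enumerate}
If $H^j(G_K)=0$ for $j>d$, then both statements hold for all $m$ with $r=\lfloor d/2\rfloor+1$.
\end{thm}

To find decomposing fields within the filtration tower, we use a property stronger than being quadratic. A connected graded algebra $A$ is \emph{Koszul} if $\Tor_i^A(\fp,\fp)$ is concentrated in internal degree $i$ for each $i$. Positselski conjectures that $H^*(G_F)$ is always Koszul, and he has proved this for local and global fields \cite{Pos}. It also holds when the maximal pro-$p$ quotient $G_F(p)$ is of elementary type \cite[Theorem A]{MPQT}. According to the recent preprint \cite{Pst}, this covers every $F$ for which $F^\times/F^{\times p}$ is finite.

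\begin{thm}\label{thm:main}
Suppose that $H^*(G_F)$ is Koszul, and let $d\leq\infty$ be the cohomological dimension of $G_F(p)$. For all $m,n\geq2$, every class in $H^m(G_F^{[n]})$ fully decomposes over $F^{(N)}$, where
\[
N=\min(m-1,\,d+1)\cdot(n-2)+3.
\]
\end{thm}

The formula gives the known index $n+1$ in degree two, and it gives $2n-1$ in degree three. Over the fields of number theory, the second value works in all degrees at once.

\begin{thm}\label{thm:arith}
Let $F$ be a nonarchimedean local field, or a global field without real places. For every $n\geq2$ and every $m$, all classes in $H^m(G_F^{[n]})$ fully decompose over $F^{(2n-1)}$.
\end{thm}

The condition on real places is automatic for odd $p$. Our last theorem shows that the index $2n-1$ is optimal. It also shows that an extension of degree $p$ is not enough beyond degree two.

\begin{thm}\label{thm:sharp}
For each $n\geq3$ there is an explicit finite $p$-group $P_n$ with the following property. If $P_n$ is a Galois group over $F$, as it is when $F$ is a global field, then some class in $H^3(G_F^{[n]})$ does not fully decompose over $F^{(2n-2)}$, and every decomposing field of this class has degree at least $p^{n-1}$ over $F^{(n)}$.
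\end{thm}

Thus, for a global field without real places and $n\geq3$, the field $F^{(2n-1)}$ is the first member of the filtration tower that decomposes the whole ring $H^*(G_F^{[n]})$. It is natural to ask whether $F^{(2n-1)}$ decomposes this ring for every $F$. We have not settled this question. In particular, we do not know how to remove the Koszul hypothesis from Theorem \ref{thm:main}, nor whether its bound is optimal for $m\geq4$.

The closest earlier result in higher degree that we know of concerns a discrete free group $\Phi$ and its lower central series. Igusa and Orr \cite{IO} computed $H_3(\Phi/\gamma_n\Phi,\ZZ)$ together with a weight filtration, and showed that $H_3(\Phi/\gamma_{2n-1}\Phi,\ZZ)$ maps to zero in it. The index $2n-1$ and the idea of comparing weights come from their work. We also rely on a theorem of Positselski and Vishik \cite{PV} and on Lazard's method of ordered bases \cite{Laz}.

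\noindent
\textbf{Outline of paper.}
Section \ref{tools} fixes conventions and states the results that we quote. Section \ref{kummer} proves Theorem \ref{thm:kummer}. In Section \ref{graded} we describe the lower $p$-central series of a group with Koszul cohomology. This is used in Section \ref{refinement} to estimate the weights in the homology of $G_F^{[n]}$ and to prove Theorem \ref{thm:main}. Local and global fields are treated in Section \ref{arith}, and the class of Theorem \ref{thm:sharp} is constructed in Section \ref{example}.

\section{Preliminaries}\label{tools}

Our general reference for Galois cohomology and class field theory is \cite{NSW}.

\subsection{The Bloch--Kato conjecture and kernels of inflation}
We use two consequences of \cite{Voe}. The algebra $H^*(G_K)$ is quadratic for every extension $K$ of $F$, and inflation $H^*(G_F(p))\to H^*(G_F)$ is an isomorphism. The first turns decomposition into a question about kernels.

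\begin{lem}\label{lem:kernel}
Let $F^{(2)}\subseteq K\subseteq L$ be Galois extensions of $F$. Suppose that every class in $H^m(\Gal(K/F))$ that vanishes in $G_F$ vanishes in $\Gal(L/F)$. Then every class in $H^m(\Gal(K/F))$ fully decomposes over $L$.
\end{lem}

\begin{proof}
We have $H^1(\Gal(K/F))=H^1(G_F)$. So for any class $\gamma$ there is a sum $\gamma'$ of products of degree one classes of $\Gal(K/F)$ with the same image in $H^m(G_F)$. Apply the hypothesis to $\gamma-\gamma'$.
\end{proof}

\subsection{Profinite linear algebra}
Our groups need not be finitely generated, so homology groups and group algebras are treated as profinite vector spaces. These are the duals of discrete vector spaces. Each is a product of copies of $\fp$, and a \emph{basis} means such a product decomposition. Tensor products, symmetric and exterior powers, free modules, bar complexes and $\Tor$ are completed, and spans and ideals are closed. An internal grading is called the \emph{weight}, and a graded object is profinite in each weight.

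Suppose that a complex $T$ of profinite vector spaces has a decreasing filtration by closed subcomplexes with zero intersection. The filtration is complete by compactness, so
\begin{equation}\label{eq:complete}
H_m(\gr_wT)=0\text{ for all }w\geq a\quad\Longrightarrow\quad H_m(\Fil^aT)=0.
\end{equation}

We also need the following case of the d\'ecalage isomorphism \cite[I.4.3.2]{Ill}.

\begin{lem}\label{lem:decalage}
Let $\q_\bullet$ be a simplicial vector space with $\pi_s\q_\bullet=0$ for $s\neq1$, and put $Z=\pi_1\q_\bullet$. Then $\pi_s\Alt^c\q_\bullet=0$ for $s\neq c$. Antisymmetrization identifies $\pi_c\Alt^c\q_\bullet$ with the space $D^cZ$ of symmetric tensors in $\pi_c(\q_\bullet^{\otimes c})=Z^{\otimes c}$.
\end{lem}

Indeed, up to simplicial homotopy we may take $\q_s=Z^s$. The normalized complex of $\Alt\q_\bullet$ is then the reduced bar complex of the exterior algebra on $Z$.

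\subsection{Groups with Koszul cohomology}
The next statement is contained in the main theorem of \cite[Section 3.2]{PV} and its proof. It is phrased there in the dual language of coalgebras.

\begin{thm}[Positselski--Vishik]\label{thm:PV}
Let $G$ be a pro-$p$ group such that $H^*(G)$ is Koszul, and let $I$ be the augmentation ideal of $\fp[[G]]$. Then $U=\bigoplus_w I^w/I^{w+1}$ is Koszul, and $\Tor_i^U(\fp,\fp)\cong H_i(G)$. The algebra $U$ is generated by $H_1(G)$, with space of relations $H_2(G)\subseteq H_1(G)^{\otimes2}$ embedded by the dual of the cup product.
\end{thm}

\section{Decomposing fields in the Kummer tower}\label{kummer}

Fix $K/F$, and put $Q_i=\Gal(K_i/F)$. We work in the bounded below derived category of discrete $\fp[Q_i]$-modules, with its canonical truncations $\tau$. Put $C_i=\RG(G_{K_i},\fp)$. Then $H^j(C_i)=H^j(G_{K_i})$ and $H^m(Q_i,C_i)=H^m(G_F)$, and inflation is induced by the map $\fp=\tau_{\leq0}C_i\to C_i$. Writing $E=\Gal(K_1/K)$, we have $C_0=\RG(E,C_1)$.

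The next lemma says that one Kummer extension lowers the truncation by two. One degree is gained from the generators of $H^*(G_K)$ and the other from its relations.

\begin{lem}\label{lem:drop}
The map $\tau_{\leq1}C_0\to C_0$ factors through $\RG(E,\fp)$. For $j\geq1$, the map $\tau_{\leq j+2}C_0\to C_0$ factors through $\RG(E,\tau_{\leq j}C_1)$.
\end{lem}

\begin{proof}
Since $H^1(E)=H^1(G_K)$, inflation $H^*(E)\to H^*(G_K)$ is onto. We claim that its kernel $J$ is generated as an ideal by its degree two part $J_2$. The group $E$ is elementary abelian, so $H^*(E)$ is generated in degrees one and two. The quotient $H^*(E)/(J_2)$ agrees with $H^*(G_K)$ in these degrees. It is therefore generated in degree one and satisfies all the quadratic relations of $H^*(G_K)$. As $H^*(G_K)$ is quadratic, the claim follows.

Put $X_u=\RG(E,\tau_{\geq u}C_1)$. This complex has no cohomology below degree $u$, and $X_0=C_0$. We show that both maps $X_0\to X_1\to X_2$ are zero on cohomology. For the first, use the triangle $\RG(E,\fp)\to X_0\to X_1$ and the surjectivity of inflation. This triangle also identifies $H^i(X_1)$ with $J_{i+1}$. For the second, use the exact sequence
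\[
H^{i-1}(E,H^1(G_{K_1}))\longrightarrow H^i(X_1)=J_{i+1}\longrightarrow H^i(X_2).
\]
The left arrow is induced by the connecting morphism $H^1(G_{K_1})[-1]\to\fp[1]$, so it is $H^*(E)$-linear up to sign. Its image is thus an ideal. This ideal contains $J_2$ because $H^1(X_2)=0$, and so it equals $J$.

We now use the standard ghost argument, which goes back to \cite{Kel}. Let $Y$ have no cohomology above degree $a$, and let $Y\to X$ be zero on cohomology. A morphism $Y\to\tau_{\geq a}X$ is determined by its effect on $H^a$, so $Y\to X$ factors through $\tau_{\leq a-1}X$.

It follows that $\tau_{\leq1}C_0\to X_1$ factors through $\tau_{\leq0}X_1=0$. Likewise $\tau_{\leq j+2}C_0\to X_1$ factors through $\tau_{\leq j+1}X_1$, and then $\tau_{\leq j+2}C_0\to X_2$ factors through $\tau_{\leq j}X_2$. For $j\geq1$, the composite with $X_2\to X_{j+1}$ is therefore zero. The triangles $\RG(E,\tau_{\leq j}C_1)\to C_0\to X_{j+1}$, for $j\geq 0$, give both assertions.
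\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kummer}]
Let $\gamma\in H^m(Q_0)$ vanish in $G_F$. Say that $\gamma$ \emph{dies at} $(i,j)$ if its image in $H^m(Q_i,\tau_{\leq j}C_i)$ is zero. This property persists when $j$ increases. Since $H^{m-1}(Q_0,\tau_{\geq m}C_0)=0$, the class dies at $(0,m-1)$. If $H^j(G_K)=0$ for $j>d$, it also dies at $(0,d)$. With either choice of $r$, it dies at $(0,2r-1)$.

The factorizations of Lemma \ref{lem:drop} are the identity on $H^0=\fp$. They are therefore compatible with the maps from $\fp$, because a morphism from $\fp$ to a complex in degrees $\geq0$ is determined by its effect on $H^0$. Moreover,
\[
H^m(Q_0,\RG(E,\tau_{\leq j}C_1))=H^m(Q_1,\tau_{\leq j}C_1).
\]
Apply this to each extension $K_i/F$. If $\gamma$ dies at $(i,j+2)$ with $j\geq1$, it dies at $(i+1,j)$. If it dies at $(i,1)$, it dies at $(i+1,0)$. Hence it dies at $(r,0)$, which is (1). Part (2) follows by Lemma \ref{lem:kernel}.
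\end{proof}

\begin{Ex}
In degrees three and four, part (1) can require both steps. Take $p=2$, $F=\mathbb{Q}_2$ and $K=F(\sqrt{-1})$, with $\Gal(K/F)=\langle\sigma\rangle$. The norms from $K$ form a plane in $F^\times/F^{\times2}$ that does not contain $-1$. So $1+\sigma$ has rank two on the four-dimensional space $K^\times/K^{\times2}$, which is therefore a free $\mathbb{F}_2[\langle\sigma\rangle]$-module. Its dual $\Gal(K_1/K)$ is also free, so $\Gal(K_1/F)\to\langle\sigma\rangle$ splits. Thus the nonzero class in $H^m(\langle\sigma\rangle)$ survives in $\Gal(K_1/F)$, although $H^m(G_F)=0$ for $m\geq3$.
\end{Ex}

\section{The lower $p$-central series and the graded group algebra}\label{graded}

Put $e=1$ if $p$ is odd and $e=2$ if $p=2$. Let $\Gamma=\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ be closed subgroups of a pro-$p$ group $\Gamma$, with trivial intersection, such that $[\Gamma_i,\Gamma_j]\subseteq\Gamma_{i+j}$ and $\Gamma_i^p\subseteq\Gamma_{i+1}$. Put $L_i=\Gamma_i/\Gamma_{i+1}$. By the Hall--Petrescu formula, $g\mapsto g^p$ induces a linear map $\pi\colon L_i\to L_{i+1}$ for $i\geq e$.

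\begin{defn}
The filtration is \emph{admissible} if $\pi$ is injective for all $i\geq e$. In that case we define a graded vector space $\g=\g(\Gamma)$ by $\g_i=L_i$ for $i\leq e$ and $\g_i=L_i/\pi L_{i-1}$ for $i>e$.
\end{defn}

Admissibility passes to finite products and to closed subgroups with the induced filtration.

Let $\Fil^w\fp[[\Gamma]]$ be spanned by the products $(g_1-1)\cdots(g_t-1)$ with $g_j\in\Gamma_{i_j}$ and $\sum i_j\geq w$. These ideals have zero intersection, as one sees in the finite quotients of $\Gamma$. Write $U(\Gamma)$ for the associated graded Hopf algebra. We have $g^p-1=(g-1)^p$, and $pi\geq i+2$ for $i\geq e$. So $g\mapsto g-1$ induces a linear map $\g\to U(\Gamma)$. Its image consists of primitive elements and generates $U(\Gamma)$. The image is closed under commutators and, when $p=2$, under squaring elements of weight one.

Filter $U(\Gamma)$ increasingly by \emph{length}, the number of factors from $\g$. The associated graded algebra is a quotient of
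\[
B(\g)=\begin{cases}\Sym(\g)&\text{if $p$ is odd},\\ \Sym(\g)/(v^2:v\in\g_1)&\text{if }p=2.\end{cases}
\]
The following lemma is a variant of a theorem of Lazard \cite[III.2.3]{Laz}. We include a proof, since we allow $p=2$ and infinitely many generators.

\begin{lem}\label{lem:PBW}
For an admissible filtration, the graded algebra of $U(\Gamma)$ with respect to length is $B(\g)$. Equivalently, the ordered monomials in any totally ordered homogeneous basis of $\g$ form a basis of $U(\Gamma)$, where for $p=2$ the elements of weight one have exponent at most one.
\end{lem}

\begin{proof}
Let the basis elements have weights $w_\lambda$. Using continuous sections, lift them to elements $x_\lambda\in\Gamma_{w_\lambda}$ converging to $1$. Put $A_\lambda=\{0,1\}$ if $w_\lambda<e$, and $A_\lambda=\ZZ_p$ otherwise. The ordered product defines a continuous map
\[
\prod_\lambda A_\lambda\longrightarrow\Gamma,\qquad t\longmapsto x^t=\prod_\lambda x_\lambda^{t_\lambda}.
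\]
By admissibility, for $i\geq e$ the elements $\pi^{i-w_\lambda}x_\lambda$ with $e\leq w_\lambda\leq i$ form a basis of $L_i$. Suppose that $t\neq t'$, and let $i$ be the minimum of $w_\lambda+v_p(t_\lambda-t'_\lambda)$. Since $L_i$ is central in $\Gamma/\Gamma_{i+1}$, the elements $x^t$ and $x^{t'}$ differ there by a nontrivial combination of basis vectors of $L_i$. So the map is injective. It is onto by successive approximation, and hence it is a homeomorphism.

Put $b^\alpha=\prod(x_\lambda-1)^{\alpha_\lambda}$, where $\alpha$ has finite support and $\alpha_\lambda\leq1$ if $w_\lambda<e$. Then $x^t=\sum_\alpha\binom{t}{\alpha}b^\alpha$. By Mahler's theorem the functions $\binom{t}{\alpha}$ form a basis of the continuous $\fp$-valued functions on $\prod A_\lambda$. So the $b^\alpha$ form a basis of $\fp[[\Gamma]]$.

We already know that the $b^\alpha$ of weight $w$ span $U(\Gamma)_w$. By completeness, those of weight at least $w$ span $\Fil^w$. Those of weight $w$ are therefore a basis of $U(\Gamma)_w$.
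\end{proof}

From now on we regard $\g$ as a Lie subalgebra of $U(\Gamma)$. By a \emph{subalgebra} $\h$ of $\g$ we mean a graded Lie subalgebra which, when $p=2$, contains the squares of its elements of weight one. The associative algebra $\langle\h\rangle$ that it generates is spanned by the ordered monomials in a basis of $\h$. By Lemma \ref{lem:PBW}, $U(\Gamma)$ is free over $\langle\h\rangle$, and $\langle\h\rangle=U(\Gamma)$ only if $\h=\g$.

\begin{pro}\label{pro:admissible}
Let $G$ be a pro-$p$ group with Koszul cohomology. Then the filtration $G^{(i)}$ is admissible, and $U(G)$ is the algebra $U$ of Theorem \ref{thm:PV}. Moreover $\g_{i+1}=[\g_1,\g_i]$ for $i\geq e$, and for $p=2$ the space $\g_2$ is spanned by squares of elements of $\g_1$.
\end{pro}

\begin{proof}
Let $\Omega=\ZZ_p[[G]]$, with augmentation ideal $\fa$ and maximal ideal $\m$. Put $\m^j=\Omega$ for $j\leq0$. We first show that
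\begin{equation}\label{eq:regular}
\text{multiplication by $p$ is injective from $\Omega/\m^{w-1}$ to $\Omega/\m^w$ for all $w$.}
\end{equation}
Let $P_\bullet$ be the minimal free resolution of $\ZZ_p$ over $\Omega$. Let $P(w)$ be the complex with $P_i/\m^{w-i}P_i$ in degree $i\geq0$ and $\ZZ/p^w$ in degree $-1$. Multiplication by $p$ gives an exact sequence
\[
P(w-1)\longrightarrow P(w)\longrightarrow P(w)/p\longrightarrow0.
\]
The linear resolution of $\fp$ over the Koszul algebra $U$ lifts to a filtered free resolution over the complete filtered algebra $\fp[[G]]$. The lift is minimal, so it is isomorphic to $P_\bullet/p$. Hence $P(w)/p$ is exact.

We prove \eqref{eq:regular} and the exactness of $P(w)$ together, by induction from $P(0)=0$. By the inductive hypothesis, $P(w-1)$ is exact, and its map to $P(w)$ is injective outside degree zero. Let $Y$ be the kernel in degree zero. The long exact sequences show that $H_1(P(w))\cong Y$, and that $P(w)$ has no other homology. On the other hand, $\m^w=p^w\ZZ_p\oplus\m^{w-1}\fa$, so
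\[
\m^w\cap dP_1=\m^{w-1}\fa=d(\m^{w-1}P_1).
\]
This gives $H_1(P(w))=0$ and completes the induction.

Now put $\Delta_i=G\cap(1+\m^i)$. These groups satisfy the commutator and power conditions, so $G^{(i)}\subseteq\Delta_i$. For $g\in\Delta_i$ and $i\geq e$ we have $g^p-1\equiv p(g-1)$ modulo $\m^{i+2}$. By \eqref{eq:regular}, the filtration $\Delta_i$ is admissible. It induces the $I$-adic filtration on $\fp[[G]]$, because $\Delta_1=G$ and $\Delta_i-1$ maps into $I^i$. Its graded algebra is therefore $U$, which is generated in weight one. Consequently the corresponding $\g$ is generated by $\g_1$ as a subalgebra. Since $\ad(v^2)=\ad(v)^2$ for $p=2$, this gives the stated description of $\g_{i+1}$.

In particular, $\Delta_{i+1}/\Delta_{i+2}$ is spanned by the images of $[G,\Delta_i]$ and $\Delta_i^p$. By induction $\Delta_i=G^{(i)}\Delta_{i+1}$ for all $i$, and hence $\Delta_i=G^{(i)}$.
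\end{proof}

\section{The higher cohomology refinement of the Bloch--Kato conjecture}\label{refinement}

In this section $G$ is a nontrivial pro-$p$ group with Koszul cohomology and cohomological dimension $d\leq\infty$. We write $L_i$, $\g$ and $U$ for the objects attached to its lower $p$-central series.

The filtration of $G^{[n]}$ is usually not admissible, so we resolve this group by admissible ones. For $n\geq2$ and $s\geq0$, put
\[
\Gamma^n_s=\{(g_0,\dots,g_s)\in G^{s+1}: g_0\equiv\cdots\equiv g_s \bmod G^{(n)}\},
\]
with the admissible filtration induced from $G^{s+1}$. These groups form a simplicial group. For $n=\infty$ we take the diagonal, which is the constant simplicial group $G$.

Let $T^n$ be the total complex of the reduced bar complexes of the algebras $\fp[[\Gamma^n_s]]$. The map $G\to G^{[n]}$ has a continuous section, so $\Gamma_\bullet^n\to G^{[n]}$ is a homotopy equivalence of simplicial profinite sets. Hence
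\[
H_*(T^n)=H_*(G^{[n]}),\qquad H_*(T^\infty)=H_*(G).
\]
For $N\geq n$, the inclusions $T^\infty\subseteq T^N\subseteq T^n$ induce the natural maps on homology. Give $T^n$ the tensor product filtration. Then $\gr T^n$ is the total complex of the reduced bar complexes of the algebras $U(\Gamma^n_s)$.

The simplicial vector space $L_i(\Gamma^n_\bullet)$ is constant for $i<n$. For $i\geq n$ it is $s\mapsto L_i^{s+1}$, all of whose homotopy groups vanish. Taking the cokernels of the injective maps $\pi$, we find
\begin{equation}\label{eq:homotopy}
\pi_0\,\g(\Gamma^n_\bullet)=\g/\g_{\geq n},\qquad \pi_1\,\g(\Gamma^n_\bullet)=Z_n,\qquad \pi_s\,\g(\Gamma^n_\bullet)=0\quad(s\geq2),
\end{equation}
where $Z_n$ is concentrated in weight $n$. (It is a copy of $L_{n-1}$ if $n>e$, and it is zero otherwise.)

\subsection{An upper bound for the weights}

\begin{pro}\label{pro:upper}
Let $m,n\geq2$. Then $H_m(\gr_wT^n)=0$ for $w>m+(m-1)(n-2)$.
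\end{pro}

\begin{proof}
Fix such a $w$. The length filtration on $\gr_wT^n$ is finite. Let $Y$ be its graded complex, and let $d^1$ be the first differential on $H_*(Y)$ in the resulting spectral sequence. It suffices to prove that $H_m(Y)=d^1H_{m+1}(Y)$.

By Lemma \ref{lem:PBW}, $Y$ is the weight $w$ part of the total complex of the bar complexes of $B(\g(\Gamma_\bullet^n))$. We have
\[
\Tor^{B(\g(\Gamma^n_s))}(\fp,\fp)=X\otimes\Alt\,\g(\Gamma^n_s)_{\geq2},
\]
where $X=\Tor^{B(\g_1)}(\fp,\fp)$ is independent of $s$, and $X_a$ has weight $a$. Now take homology in the simplicial direction, using \eqref{eq:homotopy} and Lemma \ref{lem:decalage}. The terms that can contribute to $H_m(Y)$ are
\[
X_a\otimes\Alt^b(\g_2\oplus\cdots\oplus\g_{n-1})\otimes D^cZ_n,\qquad a+b+2c=m,
\]
in simplicial degree $c$. Such a term has weights at most $m+(b+c)(n-2)$. Since $b+c\leq m-1$ unless $a=c=0$, only the term with $a=c=0$ contributes in weight $w$.

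We draw two conclusions. First, $Y$ is graded by the number of letters from $\g_1$, and its summands with at least one such letter have no homology in degree $m$. Second, consider the antisymmetrization
\[
\varepsilon(x_1\wedge\cdots\wedge x_m)=\sum_\sigma\operatorname{sgn}(\sigma)\,[x_{\sigma(1)}|\cdots|x_{\sigma(m)}]
\]
in the bar complex of $U$, placed in simplicial degree zero. It induces a surjection
\[
\theta\colon(\Alt^m\g)_w\longrightarrow H_m(Y)/d^1H_{m+1}(Y).
\]
We show by induction on $i$ that $\theta$ vanishes on the weight $w$ part of $\g_i\wedge\Alt^{m-1}\g$. The case $i=1$ follows from the first conclusion.

Up to sign, $\varepsilon$ is a chain map from the Chevalley--Eilenberg complex $(\Alt\g,\partial)$ to the bar complex of $U$. Hence $\theta\partial=0$. For $v\in\g_1$ and $\omega\in\Alt^m\g$, the adjoint action is given by Cartan's formula
\[
v\cdot\omega=\pm\bigl(\partial(v\wedge\omega)+v\wedge\partial\omega\bigr),
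\]
so $\theta(v\cdot\omega)=0$. Taking $\omega=y\wedge\eta$ gives
\[
\theta([v,y]\wedge\eta)=-\theta\bigl(y\wedge(v\cdot\eta)\bigr).
\]
By Proposition \ref{pro:admissible}, this proves the step from $i$ to $i+1$ whenever $i\geq e$.

It remains to show that $\theta(v^2\wedge\eta)=0$ for $p=2$ and $v\in\g_1$. Write $*$ for the shuffle product of bar chains. The chain $[v|v]*\varepsilon(\eta)$ has length $m+1$, and its boundary is
\[
\varepsilon(v^2\wedge\eta)+\varepsilon\bigl(v\wedge(v\cdot\eta)\bigr)+[v|v]*\varepsilon(\partial\eta).
\]
Each of the three terms defines a cycle of length $m$ in $Y$. The last two contain a letter from $\g_1$, so their classes vanish. The class of the first is thus in the image of $d^1$.
\end{proof}

\subsection{A lower bound for the relative weights}
The diagonal $G\to\Gamma_s^N$ is split by a projection, which preserves the filtrations. Hence $\gr(T^N/T^\infty)=\gr T^N/\gr T^\infty$. We let $U$ act on $\g$, and on each $\g(\Gamma^N_s)$, by the adjoint action.

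\begin{pro}\label{pro:lower}
For $N\geq2$ there is an exact sequence of graded $U$-modules
\[
0\longrightarrow Z_N\longrightarrow\n_N\longrightarrow\g_{\geq N}\longrightarrow0
\]
such that $H_m(\gr(T^N/T^\infty))$ has a finite filtration whose quotients are subquotients of the graded spaces
\begin{equation}\label{eq:terms}
\Tor^U_{m-2c}(\fp,D^c\n_N),\qquad c\geq1,\quad 0\leq m-2c\leq d.
\end{equation}
The space \eqref{eq:terms} lies in weights at least $m+c(N-2)$.
\end{pro}

\begin{proof}
Put $\q_s=\g(\Gamma^N_s)/\g$. This defines a simplicial $U$-module in weights at least $N$. By \eqref{eq:homotopy}, its homotopy is concentrated in degree one, and $\n_N=\pi_1\q_\bullet$ lies in the stated exact sequence.

Filter $U(\Gamma^N_s)$ by the number of factors from $\g(\Gamma^N_s)$ that lie outside $\g$. By Lemma \ref{lem:PBW}, the graded algebra is the smash product $\Sym(\q_s)\rtimes U$. A free resolution of $\fp$ over this algebra, natural in $\q_s$, is obtained by tensoring the Koszul complex $\Sym(\q_s)\otimes\Alt\q_s$ with a free resolution of $\fp$ over $U$. So the part of the bar complex with exactly $c$ letters from $\q_s$ is naturally quasi-isomorphic to $(\fp\otimes_U^{\mathbf L}\Alt^c\q_s)[c]$.

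By Lemma \ref{lem:decalage}, the simplicial module $\Alt^c\q_\bullet$ has the single homotopy group $D^c\n_N$, in degree $c$. The $c$-th graded piece of $\gr T^N$ therefore has homology $\Tor^U_{m-2c}(\fp,D^c\n_N)$ in degree $m$. The piece with $c=0$ is $\gr T^\infty$, and the filtration is finite in each weight.

Finally, by Theorem \ref{thm:PV}, $\Tor_i^U(\fp,M)$ is a subquotient of $H_i(G)\otimes M$, where $H_i(G)$ has weight $i$ and vanishes for $i>d$. The module $D^c\n_N$ lies in weights at least $cN$. This gives the range of $c$ and the bound on the weights.
\end{proof}

\subsection{Comparison of the two bounds}
Fix $m,n\geq2$, and put
\begin{equation}\label{eq:R}
w_0=m+(m-1)(n-2),\qquad \overline T^N=T^N/\Fil^{w_0+1}T^N,\qquad R^N=\overline T^N/\overline T^\infty.
\end{equation}

\begin{lem}\label{lem:criterion}
Let $N\geq n$, and suppose that $H_m(R^N)\to H_m(R^n)$ is zero. Then every class in $H^m(G^{[n]})$ that vanishes in $G$ vanishes in $G^{[N]}$.
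\end{lem}

\begin{proof}
By Proposition \ref{pro:upper} and \eqref{eq:complete}, the map $H_m(T^n)\to H_m(\overline T^n)$ is injective. The space $H_{m-1}(\gr T^\infty)$ has weight $m-1\leq w_0$. By \eqref{eq:complete} again, $H_m(T^\infty)\to H_m(\overline T^\infty)$ is onto.

Take $x\in H_m(T^N)$. By hypothesis its image in $H_m(\overline T^n)$ comes from $H_m(\overline T^\infty)$, and hence from some $x'\in H_m(T^\infty)$. By injectivity, $x$ and $x'$ have the same image in $H_m(T^n)$. So $H_m(G^{[N]})$ and $H_m(G)$ have the same image in $H_m(G^{[n]})$. The assertion is the dual statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $G=G_F(p)$. We may assume that $G\neq1$, so that $d\geq1$. Put $\nu=\min(m-1,d+1)$. Every $c$ in \eqref{eq:terms} satisfies $m-1\leq d+2c-1\leq c(d+1)$. Hence $c\nu\geq m-1$, and
\[
m+c(N-2)=m+c\nu(n-2)+c>w_0.
\]
By Proposition \ref{pro:lower}, $H_m(R^N)=0$. Now apply Lemmas \ref{lem:criterion} and \ref{lem:kernel}.
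\end{proof}

\begin{rem}
For $N=2n-1$, the inequality $m+c(N-2)>w_0$ holds as soon as $c>(d-1)(n-2)$. So if $d$ is finite in Theorem \ref{thm:main}, then $F^{(2n-1)}$ decomposes all classes of degree $m>d+2(d-1)(n-2)$.
\end{rem}

\section{Refining Bloch--Kato: Local and global fields}\label{arith}

We keep the notation of Section \ref{refinement} and assume that $d\leq2$. Then $\Tor_2^U(\fp,-)$ is left exact, and the Koszul complex gives
\begin{equation}\label{eq:tor2}
\Tor_2^U(\fp,M)=\ker\bigl(H_2(G)\otimes M\longrightarrow\g_1\otimes M\bigr).
\end{equation}
Here $H_2(G)\subseteq\g_1\otimes\g_1$, and the map is induced by $a\otimes b\otimes y\mapsto a\otimes by$.

\subsection{Groups of cohomological dimension two}

\begin{pro}\label{pro:dimtwo}
Suppose that $\Tor_2^U(\fp,\g_{\geq3})=0$. Then for all $m\geq2$ and $n\geq3$, every class in $H^m(G^{[n]})$ that vanishes in $G$ vanishes in $G^{[2n-1]}$.
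\end{pro}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:criterion}. If $m$ is odd, the only term in \eqref{eq:terms} has $c=(m-1)/2$. For $N=2n-1$ its weights exceed $w_0$, so $H_m(R^{2n-1})=0$.

Let $m$ be even, and let $N\in\{2n-2,2n-1\}$. The term with $c=m/2$ has weights at least $m+m(n-2)>w_0$. This settles $m=2$. For $m\geq4$ there is one more term, namely $\Tor_2^U(\fp,D^c\n_N)$ with $c=m/2-1$. By left exactness it embeds in $\Tor_2^U(\fp,\n_N^{\otimes c})$.

The module $\n_N^{\otimes c}/Z_N^{\otimes c}$ has a finite filtration with quotients of the form $\g_{\geq N}\otimes M$. Filtering each $M$ by weight reduces us to trivial modules $M$, so $\Tor_2^U(\fp,-)$ vanishes on these quotients. Our term is therefore contained in $H_2(G)\otimes Z_N^{\otimes c}$. It follows that
\[
H_m(\gr_wR^N)=0\quad\text{unless }w=2+cN.
\]
Put $a=2+c(2n-1)$. Every class in $H_m(R^{2n-1})$ comes from $\Fil^aR^{2n-1}$, whereas $H_m(\Fil^aR^{2n-2})=0$. So $H_m(R^{2n-1})\to H_m(R^{2n-2})$ is zero, and hence so is the map to $H_m(R^n)$.
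\end{proof}

\begin{lem}\label{lem:centralizer}
Let $W\subseteq\g_1$ be a finite-dimensional subspace with $H_2(G)\cap(W\otimes W)\neq0$. If $j\geq3$ and $y\in\g_j$ commutes with $W$, then $y=0$.
\end{lem}

\begin{proof}
Suppose that $y\neq0$, and let $\h$ be the subalgebra of $\g$ generated by $W$ and $y$. It is finite-dimensional in each weight, and $y$ is a central non-zero-divisor in $\langle\h\rangle$. For every subalgebra $\h'$ of $\h$ we have $\pd_{\langle\h'\rangle}\fp\leq2$, since $U$ is free over $\langle\h'\rangle$.

We claim that $\fp$ has finite projective dimension over $A=\langle\h\rangle/(y)$. Start with $\h^0=\h_{>j}\oplus\fp y$. Adjoin one homogeneous element $x$ at a time, always of the largest possible weight, to obtain a finite chain of ideals $\h^0\subset\cdots\subset\h^t=\h$. Put $A_i=\langle\h^i\rangle/(y)$. The claim holds for $A_0\cong\langle\h_{>j}\rangle$. Suppose that it holds for $A_i$. Since $A_{i+1}$ is free over $A_i$, the module $M=A_{i+1}\otimes_{A_i}\fp$ has finite projective dimension. There are two cases.

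If $p$ is odd or $x$ has weight at least two, then $M=\fp[x]$. The exact sequence $0\to M\to M\to\fp\to0$ proves the claim for $A_{i+1}$.

Otherwise $M=\fp[x]/(x^2)$ is an extension of $\fp$ by $\fp$. Multiplication by its class $\chi$ is then bijective on $\Ext_{A_{i+1}}(\fp,\fp)$ in large degrees. The class $\chi$ has weight one, so it is pulled back along $A_{i+1}\to U/(\g_{\geq3})$. The diagonal Ext-algebra of a graded algebra depends only on its components of weight at most two \cite[Proposition 2]{PV}. For $U/(\g_{\geq3})$ it is therefore $H^*(G)$, and so $\chi^3=0$. Thus $\Ext_{A_{i+1}}(\fp,\fp)$ vanishes in large degrees. This proves the claim.

By the first change of rings theorem, $\pd_A\fp=\pd_{\langle\h\rangle}\fp-1\leq1$. But the weight two part of $\Tor_2^A(\fp,\fp)$ is $H_2(G)\cap(W\otimes W)\neq0$, a contradiction.
\end{proof}

\subsection{Global fields}
Let $F$ be a global field without real places, and let $G=G_F(p)$. Then $d=2$, and $H^*(G)$ is Koszul \cite{Pos}. Put $V=H^1(G_F)$, so that $\g_1=V^*$. For a nonarchimedean place $v$, put $V_v=H^1(G_{F_v})$ and $W_v=V_v^*$. We use the following standard facts from class field theory \cite[Chapters VII--IX]{NSW}.
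\begin{enumerate}
\item[(a)] Localization $V\to V_v$ is onto, so $W_v\subseteq\g_1$. The union of the $W_v$ is dense in $\g_1$, by Chebotarev's theorem.
\item[(b)] The local cup product is a nondegenerate form $\rho_v\in W_v\otimes W_v$. The local invariants give an exact sequence $0\to H^2(G)\to\bigoplus_v\fp\to\fp\to0$. Dually, $H_2(G)$ consists of the sums $\sum c_v\rho_v$, and $\sum\rho_v=0$.
\item[(c)] The space $V$ embeds in the restricted product of the $V_v$, and it is its own annihilator there under the sum of the local pairings.
\end{enumerate}

\begin{lem}\label{lem:inner}
Let $\delta\colon\g_1\to\g_{j+1}$ be a continuous linear map with $\delta(b)\in[b,\g_j]$ for every $b$. Then there is $y\in\g_j$ with $\delta(b)=[b,y]$ for every $b$.
\end{lem}

\begin{proof}
For a finite subspace $V_0\subseteq V$, let $U^0$ be the quotient of $U$ by the ideal generated by $V_0^\perp$. It is the quadratic algebra on $V_0^*$ whose space of relations is the image of $H_2(G)$. In each weight, $U$ is the inverse limit of these quotients. By compactness of $\g_j$, it suffices to find $y$ such that the desired identity holds in a given $U^0$.

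There is $\psi\in V\smallsetminus V_0$ with $\psi\cup V_0=0$ and $\psi\cup\psi=0$. To see this, let $S$ be a finite set of places containing those above $p$ and those at which $V_0$ ramifies. Let $S'$ be the infinite set of the remaining places at which $V_0$ and the class $(-1)$ are locally trivial. The $(S\cup S')$-units that are local $p$-th powers at $S$ span an infinite subspace of $V$. Any $\psi$ in this subspace has everywhere locally trivial cup product with $V_0$ and with $(-1)$. Now use (b) and the identity $\psi\cup\psi=\psi\cup(-1)$.

The quotient $U^1$ attached to $V_1=V_0\oplus\fp\psi$ is then the free product $U^0*\fp[s]$, where $V_1^*=V_0^*\oplus\fp s$. By hypothesis, $\delta$ induces a linear map $V_1^*\to U^1$. Write $\delta(s)=[s,y]$. For $x\in V_0^*$, write $\delta(x)=[x,y']$ and $\delta(s+x)=[s+x,y'']$. Here $y$, $y'$ and $y''$ come from $\g_j$, and
\[
[s+x,y'']=[s,y]+[x,y'].
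\]
Let subscripts denote the degree in $s$. The components of degrees zero and one are
\[
[x,y''_0]=[x,y'_0],\qquad [s,y''_0-y_0]=[x,y'_1-y''_1].
\]
The linear map $U^0sU^0\to U^0$ given by $asb\mapsto bxa$ kills every commutator with $x$, and it sends $[s,z]$ to $[z,x]$ for $z\in U^0$. Applying it to the second equation gives $[x,y''_0]=[x,y_0]$. So the image $[x,y'_0]$ of $\delta(x)$ in $U^0$ equals $[x,y_0]$. Since $y$ does not depend on $x$, we are done.
\end{proof}

\begin{pro}\label{pro:global}
For a global field without real places, $\Tor_2^U(\fp,\g_{\geq3})=0$.
\end{pro}

\begin{proof}
By (b), a homogeneous element of the kernel in \eqref{eq:tor2} has the form $\xi=\sum_v\rho_v\otimes y_v$, with $y_v\in\g_j$ and $j\geq3$. For a continuous functional $\lambda$ on $\g_{j+1}$, define $\lambda_v\in V_v=W_v^*$ by $\lambda_v(b)=\lambda([b,y_v])$. The bilinear map $(b,y)\mapsto\lambda([b,y])$ on $\g_1\times\g_j$ factors through finite quotients. So all the $\lambda_v$ are localizations of elements of one finite subspace of $V$, and $(\lambda_v)$ lies in the restricted product.

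The condition on $\xi$ says that $\sum_v\rho_v(\chi,\lambda_v)=0$ for every $\chi\in V$. By (c), the family $(\lambda_v)$ comes from a unique element of $V$, which depends linearly on $\lambda$. Dualizing, we obtain a continuous linear map $\delta\colon\g_1\to\g_{j+1}$ with $\delta(b)=[b,y_v]$ for all $b\in W_v$. By (a) and compactness, $\delta(b)\in[b,\g_j]$ for all $b\in\g_1$.

Let $y$ be as in Lemma \ref{lem:inner}. Then $y_v-y$ commutes with $W_v$, so $y_v=y$ by Lemma \ref{lem:centralizer}. Therefore $\xi=(\sum\rho_v)\otimes y=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:arith}}
For both kinds of field, $d=2$ and the cohomology is Koszul \cite{Pos}. The case $n=2$ is contained in Theorem \ref{thm:main}, and there is nothing to prove for $m\leq1$. By Proposition \ref{pro:dimtwo} and Lemma \ref{lem:kernel}, it remains to check that $\Tor_2^U(\fp,\g_{\geq3})=0$. For a global field this is Proposition \ref{pro:global}. For a local field, $\g_1$ is finite-dimensional and $H_2(G)$ is spanned by one nondegenerate tensor $\rho$. If $\rho\otimes y$ lies in the kernel in \eqref{eq:tor2}, then $y$ commutes with $\g_1$. So $y=0$ by Lemma \ref{lem:centralizer}. \qed

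\section{An example of late decomposition}\label{example}

Fix $n\geq3$ and put $c=n-1$. Let $\fu$ be the algebra of strictly upper triangular matrices over $\fp$ with rows and columns indexed by $0,\dots,2c$, and let $E_{a,b}$ denote the matrix units. The ideal $M=\fu^{c+1}$ has square zero. So $1+\fu$ is an extension of $Q=(1+\fu)/(1+M)$ by the $Q$-module $M$. Let $\psi\in H^2(Q,M)$ be the class of this extension. Define
\[
P_n=M^*\rtimes Q,\qquad \omega=\phi\cup\psi\in H^3(P_n),
\]
where $\phi\in H^1(P_n,M^*)$ is the class of the projection to $M^*$.

The subgroups $(\fu^{2c+2-i})^\perp\rtimes\bigl((1+\fu^i)/(1+M)\bigr)$, for $1\leq i\leq c+1$, form a central series from $P_n$ to the trivial group, with elementary abelian quotients. Hence $P_n^{(n)}=1$.

Let $S$ be the free pro-$p$ group on $x_0,\dots,x_{2c}$. Map $S$ to $P_n$ by sending $x_0$ to the functional in $M^*$ that reads the $(0,2c)$ entry, and $x_i$ to $1+E_{i-1,i}\in Q$ for $i\geq1$.

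\begin{lem}\label{lem:late}
The pull-back of $\omega$ to $S^{[2n-2]}$ is nonzero. It is not a sum of products of degree one classes.
\end{lem}

\begin{proof}
Put $R=S^{(2c)}$, so that $S/R=S^{[2n-2]}$. Lift $S\to Q$ to $\rho\colon S\to1+\fu$ by $x_0\mapsto1$ and $x_i\mapsto1+E_{i-1,i}$. For $r\in R$ we have $\rho(r)=1+\mu(r)E_{0,2c}$, where $\mu\in H^1(R)^S$. The pull-back of $\psi$ to $S/R$ is, up to sign, the image of the transgression $d_2\mu$ under the map $\fp\to M$, $1\mapsto E_{0,2c}$. The dual map carries $\phi$ to the character $\chi$ with $\chi(x_0)=1$ and $\chi(x_i)=0$ for $i\geq1$. So $\omega$ pulls back to $\pm\chi\cup d_2\mu=\pm d_2(\chi\cup\mu)$, where
\[
d_2\colon H^1(S/R,H^1(R))\longrightarrow H^3(S/R)
\]
is the Hochschild--Serre differential. This differential is injective because $H^2(S)=0$.

Suppose that the pull-back vanishes. Then $\chi\cup\mu$ is a coboundary, so there is a homomorphism $f\colon R\to\fp$ with
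\[
f([g,r])=\chi(g)\mu(r)\qquad(g\in S,\ r\in R).
\]
Since $\mu$ kills $[S,R]$, the map $f$ kills $\gamma_{2c+2}S$. It thus induces a functional on $\gamma_{2c+1}S/\gamma_{2c+2}S$. Put $r_0=[x_1,[x_2,\dots,[x_{2c-1},x_{2c}]\dots]]$. Then $\mu(r_0)=\pm1$, so $f([x_0,r_0])\neq0$. On the other hand, in the Lie ring of the lower central series, $\ad(r_0)$ is a polynomial in the operators $\ad(x_i)$ with $i\geq1$. Hence $[x_0,r_0]=\sum_{i\geq1}[x_i,r_i]$ for some $r_i$ of degree $2c$, and $f$ vanishes on every summand. This contradiction proves the first assertion.

Any two characters of $S$ lift to a unipotent representation of dimension three, which factors through $S^{[3]}$. So all cup products of degree one classes vanish in $S^{[2n-2]}$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Every finite $p$-group is a Galois group over every global field, by Shafarevich's theorem \cite[Theorem 9.6.1]{NSW}. Now let $F$ be any field with a surjection $G_F\to P_n$. This map factors through $G_F^{[n]}$. Let $\gamma\in H^3(G_F^{[n]})$ be the inflation of $\omega$.

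Let $L$ be a decomposing field of $\gamma$, and let $\Pi$ be a Sylow pro-$p$ subgroup of $\Gal(L/F)$. Then $\Pi$ maps onto $P_n$, so $S\to P_n$ lifts to $\Pi$. By Lemma \ref{lem:late}, the lift cannot factor through $S^{[2n-2]}$. Therefore $\Pi^{(2n-2)}\neq1$, which excludes $L=F^{(2n-2)}$. It also shows that the chain
\[
\Pi^{(n)}\supset\Pi^{(n+1)}\supset\cdots\supset\Pi^{(2n-1)}
\]
is strictly decreasing. Since $\Pi^{(n)}\subseteq\Gal(L/F^{(n)})$, we obtain $[L:F^{(n)}]\geq p^{n-1}$.
\end{proof}

\begin{rem}
The index $2n-1$ can be necessary in any given degree $m\geq3$. Take $F=\mathbb{C}(t)((t_1))\cdots((t_{m-3}))$, for which $G_F(p)$ is the product of a free pro-$p$ group of infinite rank and $\ZZ_p^{m-3}$. Let $\gamma$ be inflated from $\omega$ through the free factor. By the K\"unneth formula, $\gamma\cup(t_1)\cup\cdots\cup(t_{m-3})$ has nonzero pull-back to $(S\times\ZZ_p^{m-3})^{[2n-2]}$. In that group all products of $m$ degree one classes vanish. So this class does not fully decompose over $F^{(2n-2)}$.
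\end{rem}

\end{document}
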